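\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\IR{\mathbb R}
\def\IQ{\mathbb Q}
\def\IZ{\mathbb Z}
\def\IK{\mathbb K}
\def\IF{\mathbb F}
\def\ZF{\mathbf{ZF}}
\def\ZFA{\mathbf{ZFA}}
\def\AC{\mathbf{AC}}
\def\DC{\mathbf{DC}}
\def\HB{\mathbf{HB}}
\def\BPI{\mathbf{BPI}}
\def\UC{\mathbf{UC}}
\def\FC{\mathbf{FC}}
\def\KW{\mathbf{KW}}
\def\OP{\mathbf{OP}}
\def\I{\mathbf{I}}
\def\Comp{\mathbf{AC}^{\mathrm{comp}}}
\def\Sob{\mathbf{AC}^{\mathrm{sob}}}
\def\Irr{\mathbf{AC}^{\mathrm{irr}}}
\def\N{\mathcal N}
\def\M{\mathcal M}
\def\G{\mathcal G}
\def\res{{\restriction}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

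\begin{document}
\title[Compact Choices, Hahn-Banach and Ingleton]{Compact Choices imply neither the Hahn-Banach nor the Ingleton axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\L o\'s and Ryll-Nardzewski deduced from the Boolean Prime Ideal axiom that every product of nonempty compact Hausdorff spaces is nonempty. We show that the converse fails in $\ZF$. Choice for compact Hausdorff spaces, and even for compact sober spaces, holds in a model of $\ZF+\DC$ in which every set is linearly orderable, every ultrafilter is principal, the Hahn-Banach axiom fails, and Ingleton's axiom fails over every field with a well-orderable residue field. A second model shows that the choice of an ultrafilter on every nonempty set implies neither the Hahn-Banach axiom nor the Ordering Principle.
\end{abstract}

\maketitle

\section{Introduction}
We work in $\ZF$, set theory without the Axiom of Choice $\AC$. \L o\'s and Ryll-Nardzewski \cite{LRN54} proved that the Boolean Prime Ideal axiom $\BPI$ is equivalent to Tychonoff's theorem for Hausdorff spaces, and that it implies the following statement (form~343 of \cite{HR}):

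\smallskip\noindent
$\Comp$: {\em ``Every product of nonempty compact Hausdorff spaces is nonempty.''}

\smallskip
Does $\Comp$ imply $\BPI$? In other words, if these products are always nonempty, are they always compact? As far as we know, this has not been decided. The same question arises for three stronger consequences of $\BPI$ (forms~332, 331 and~344 of \cite{HR}):

\smallskip\noindent
$\Sob$: {\em ``Every product of nonempty compact sober spaces is nonempty.''}

\noindent
$\Irr$: {\em ``For every family $(X_i)_{i\in I}$ of nonempty compact spaces, there is a family $(C_i)_{i\in I}$ where $C_i$ is an irreducible closed subset of $X_i$.''}

\noindent
$\UC$ (``Ultrafilter Choice''): {\em ``For every family $(X_i)_{i\in I}$ of nonempty sets, there is a family $(\mathcal U_i)_{i\in I}$ where $\mathcal U_i$ is an ultrafilter on $X_i$.''}

\smallskip
One may ask for less than $\BPI$. This axiom implies the Hahn-Banach axiom $\HB$ (\cite{LRN51}), and also Ingleton's axiom $\I_{\IK}$ for every ultrametric valued field $\IK$ with compact unit ball (van Rooij \cite{Rooij}). In $\ZFA$, set theory with atoms, Morillon \cite{Mo} obtained $\HB$ and all of Ingleton's axioms from forms of Multiple Choice. Her proof enlarges the domain of a linear form by finitely many dimensions at a time, and selects one of the dominated extensions by averaging. Over $\IR$ and over van Rooij's fields, these extensions form a nonempty compact Hausdorff space, so $\Comp$ can also make the selection. It is therefore natural to ask whether $\Comp$ implies $\HB$ or $\I_{\IK}$.

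We answer these questions negatively. The following statement lies between $\UC$ and $\Irr$:

\smallskip\noindent
$\FC$ (``Filter Choice''): {\em ``For every family $(X_i)_{i\in I}$ of nonempty sets, there are an ordinal $\kappa$ and a family $(\mathcal F_{i,\xi})_{i\in I,\xi<\kappa}$, where $\mathcal F_{i,\xi}$ is a filter on $X_i$, such that for every $B\subseteq X_i$, one of the sets $B$, $X_i\setminus B$ belongs to some $\mathcal F_{i,\xi}$.''}

\smallskip
We write $\DC$ for Dependent Choice, $\OP$ for the Ordering Principle (every set is linearly orderable), and $\KW$ for the Kinna-Wagner principle (every set injects into the power set of an ordinal), which implies $\OP$.

\begin{theorem}\label{th:main}
If $\ZF$ is consistent, then $\ZF+\DC+\KW+\FC$ is consistent with the conjunction of the following statements.
\begin{enumerate}
\item Every ultrafilter, on any set, is principal.
\item No finitely additive probability on $\mathcal P(\omega)$ vanishes on all finite sets. In particular, $\HB$ fails.
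\item $\I_{\IK}$ fails for every spherically complete ultrametric valued field $\IK$ whose residue field is well-orderable.
\end{enumerate}
\end{theorem}

The last item covers all of van Rooij's fields, in particular every $\IQ_p$ and every finite field. It also covers $\IQ$ with the trivial absolute value.

\begin{theorem}\label{th:UC}
If $\ZF$ is consistent, then so is $\ZF+\UC+\neg\HB+\neg\OP$.
\end{theorem}

If all ultrafilters are principal then $\UC$ implies $\AC$, so $\UC$ fails in the model of Theorem~\ref{th:main}. Hence the first two of the implications
\begin{equation}\label{eq:chain}
\BPI\Rightarrow\UC\Rightarrow\FC\Rightarrow\Irr\Rightarrow\Sob\Rightarrow\Comp
\end{equation}
are not reversible, and none of the last five statements implies $\BPI$, $\HB$ or $\OP$.

Models without nonprincipal ultrafilters or measures are due to Feferman \cite{Fe}, Blass \cite{Bl}, and Pincus and Solovay \cite{PS}. The difficulty here is to keep a choice principle for \emph{arbitrary} families of compact spaces. Zapletal \cite{Za} has recently shown that $\BPI+\DC$, and hence $\Comp+\DC$, yields no Vitali set; his model of course satisfies $\HB$.

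We take from Pincus \cite{Pi}, in the presentation of Holy and Schilhan \cite{HS}, the idea of obtaining $\DC$ with finite supports from $\omega_1$ levels of generic enumerations. In their model every level becomes countable. We have to avoid this, because the solutions of a countable propositional theory form a compact space, to which $\Comp$ would apply. In our model each object enumerates only a generic part of the lower levels. The use of generic reals to tell apart the coordinates of a condition goes back to Halpern and L\'evy \cite{HL}, and Proposition~\ref{prop:key} is modelled on non-dividing in model theory. The second model combines the generic partial order of Mathias \cite{Ma} with the choice function on finite sets of L\"auchli \cite{La}.

Section~\ref{sec:prelim} contains the proof of \eqref{eq:chain} and some standard tools. We build the first model in Section~\ref{sec:model}, and prove Theorem~\ref{th:main} in Sections~\ref{sec:pos} and~\ref{sec:neg}. Section~\ref{sec:UC} is devoted to Theorem~\ref{th:UC}.

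\section{Preliminaries on filters, linear forms and symmetric models}\label{sec:prelim}

\subsection{Filter Choice implies compact choices}
Filters are proper. A space is \emph{compact} if every open cover has a finite subcover. A closed set is \emph{irreducible} if it is nonempty and is not the union of two proper closed subsets. A space is \emph{sober} if every irreducible closed set is the closure of a unique point. Hausdorff spaces are sober.

\begin{proposition}
The implications \eqref{eq:chain} hold in $\ZF$.
\end{proposition}
\begin{proof}
The ultrafilters on $X_i$ are the models of a propositional theory. The disjoint union of these theories is finitely satisfiable, so $\BPI$ implies $\UC$. Of the other implications, only $\FC\Rightarrow\Irr$ needs an argument.

Apply $\FC$ to the family of all nonempty closed subsets $C$ of the compact spaces $X_i$. Let $C_\xi$ be the intersection of the closed members of the $\xi$-th filter on $C$. It is nonempty by compactness. If $C$ is the union of two proper closed subsets, then one of them belongs to one of the filters, so $C_\xi\ne C$ for some $\xi$. In this case put $C'=C_\xi$ for the least such $\xi$. Starting from $X_i$, iterate $C\mapsto C'$, taking intersections at limit stages. By compactness the sets remain nonempty, so the iteration stops at an irreducible closed set.
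\end{proof}

\subsection{The Hahn-Banach and Ingleton axioms}
The axiom $\HB$ says that, given a semi-norm $N$ on a real vector space, every linear form $f$ on a subspace with $|f|\le N$ extends to the whole space with the same bound. It implies that every nontrivial Boolean algebra carries a finitely additive probability (see \cite{Lu}).

Given a spherically complete ultrametric valued field $\IK$, Ingleton's axiom $\I_{\IK}$ is the same extension statement for $\IK$-vector spaces and ultrametric semi-norms (\cite{Ing}). Let $O$ be the ring $\{z\in\IK:|z|\le1\}$, and let $\tilde\IK$ be its residue field. We write $\mathbf 1$ for the constant sequence with value~$1$.

\begin{lemma}\label{lem:ing}
Let $k$ be the prime field of $\tilde\IK$. If $\I_{\IK}$ holds, there is an additive mapping $\lambda:k^\omega\to\tilde\IK$ which vanishes on eventually null sequences and satisfies $\lambda(\mathbf 1)=1$.
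\end{lemma}
\begin{proof}
Give the space of bounded sequences of $\IK$ the semi-norm $\limsup_n|z_n|$, and extend the form $c\mathbf 1\mapsto c$ by $\I_{\IK}$. The extension vanishes on eventually null sequences and maps $O^\omega$ into $O$. It thus induces an additive mapping $O^\omega\to\tilde\IK$. If $k=\IQ$, then $\IQ\subseteq O$ and we restrict this mapping. If $k=\IF_p$, the composite $\IZ^\omega\to O^\omega\to\tilde\IK$ vanishes on $p\IZ^\omega$, so it factors through $\IF_p^\omega$.
\end{proof}

\subsection{Symmetric models}\label{sub:sym}
We refer to \cite[Chapter~5]{Je73}. With the usual convention for relative consistency proofs, we work over a countable transitive model $V$ of $\ZF$ and the axiom of constructibility.

In $V$, let $\G$ be a group of permutations of a set $\Omega$, acting also by automorphisms on a forcing notion. A set $E\subseteq\Omega$ \emph{supports} a name if its pointwise stabilizer $\fix(E)$ fixes the name. From now on, all names hereditarily have finite supports. Given a generic filter $G$, their values form a model $\N$ of $\ZF$. The symbol $\Vdash$ refers to truth in $\N$. For $\pi\in\G$, we have $p\Vdash\varphi(\dot y)$ if and only if $\pi p\Vdash\varphi(\pi\dot y)$.

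Let $\N_E$ be the class of values of names supported by $E$; we say that $E$ \emph{supports} these values. We often use the standard fact that a set definable in $\N$ from ordinals and elements of $\N_E$ belongs to $\N_E$.

In both models we shall have names $\dot x_u$, for $u\in\Omega$, with pairwise distinct values $x_u$ and with $\pi\dot x_u=\dot x_{\pi u}$. Put $A=\{x_u:u\in\Omega\}$. For a tuple $v\in\Omega^{<\omega}$, let $x_v\in A^{<\omega}$ be the corresponding tuple.

\begin{lemma}\label{lem:code}
For every $Y\in\N$, there are an ordinal $\kappa$ and a partial function $\Phi\in\N_\varnothing$ on $\kappa\times A^{<\omega}$ such that, for $y\in Y$ and $v\in\Omega^{<\omega}$, the tuple $v$ supports $y$ if and only if $y=\Phi(\xi,x_v)$ for some $\xi<\kappa$.
\end{lemma}
\begin{proof}
By replacement in $V[G]$, there is an ordinal $\theta$ such that whenever $v$ supports some $y\in Y$, a name of rank less than $\theta$ witnesses this. In $V$, enumerate as $(\dot y_\xi,v_\xi)_{\xi<\kappa}$ all pairs consisting of a name of rank less than $\theta$ and a tuple supporting it. Put
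\[\Phi(\xi,x_{\pi v_\xi})=(\pi\dot y_\xi)^G\qquad(\xi<\kappa,\ \pi\in\G).\]
This is well defined, because $x_{\pi v_\xi}$ determines $\pi v_\xi$, which determines $\pi\dot y_\xi$. The obvious name for $\Phi$ is fixed by $\G$. The equivalence follows from the choice of $\theta$ and the fact that $\pi v_\xi$ supports $\pi\dot y_\xi$.
\end{proof}

\section{A model of $\ZF$ built from vector spaces and ranked graphs}\label{sec:model}
The model has two kinds of basic objects. \emph{Vectors} will make the extension theorems fail, and \emph{nodes} will give $\DC$. We work in $V$ until Section~\ref{sub:generic}.

\subsection{Flats}
Let $k$ range over the prime fields $\IQ,\IF_2,\IF_3,\dots$, regarded as pairwise disjoint sets. For each $k$, fix a $k$-vector space $W_k$ of countably infinite dimension and a nonzero vector $1_k\in W_k$. Vectors have \emph{rank} $0$. A \emph{node} is a pair $a=(\alpha,n)$ with $0<\alpha<\omega_1$ and $n<\omega$; its rank is $\rk(a)=\alpha$.

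Let $\Omega$ be the disjoint union of the spaces $W_k$ and the set of nodes. Let $\G$ be the group of rank-preserving permutations of $\Omega$ which act on each $W_k$ as a linear automorphism fixing $1_k$.

The \emph{span} $\langle X\rangle$ of $X\subseteq\Omega$ consists of the nodes of $X$ and, for each $k$, the linear span of $(X\cap W_k)\cup\{1_k\}$. We write $X+X'$ for $\langle X\cup X'\rangle$, and $X+u$ for $X+\{u\}$. A \emph{flat} is the span of a finite set. Notice that $\fix(\langle X\rangle)=\fix(X)$, so flats can serve as finite supports.

A \emph{state} is a function $\varphi$ on $\Omega$ which takes arbitrary rational values on the nodes, and whose restriction to each $W_k$ is a linear form with $\varphi(1_k)=1$.

The following facts about flats are elementary linear algebra.
\begin{enumerate}[(L1)]
\item If $C\subseteq D$, then $(C+U)\cap D=C+(U\cap D)$.
\item If $C\subseteq U\cap U'$, there is $\pi\in\fix(C)$ with $\pi U\cap U'=C$.
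\item If $E=S\cap T$, $\pi\in\fix(E)$ and $S\cap\pi T=E$, then some element of $\fix(S)$ agrees with $\pi$ on $T$.
\item If two states $\varphi,\psi$ agree on $S\cap T$, then some state agrees with $\varphi$ on $S$ and with $\psi$ on $T$. Any two distinct elements of $\Omega$ are separated by a state.
\end{enumerate}

\subsection{Frames}
A \emph{frame} is a pair $f=(U_f,R_f)$, where $U_f$ is a flat and $R_f$ is a finite set of \emph{edges} $(a,u)\in U_f\times U_f$ with $\rk(a)>\rk(u)$. A flat $C\subseteq U_f$ is \emph{closed} if every edge starting in $C$ ends in $C$. In this case $f\res C$ is the frame induced on $C$. Intersections of closed flats are closed. So are finite sums, since edges start at nodes. Let $\cl_f(X)$ be the least closed flat including $X$.

A \emph{step} from $f$ consists in replacing $U_f$ by $U_f+u$ for some $u\notin U_f$, and adding edges which respect ranks, as follows:
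\begin{itemize}
\item finitely many \emph{outgoing} edges $(u,v)$ with $v\in U_f$;
\item at most one \emph{incoming} edge $(a,u)$ with $a\in U_f$. If there is one, all the outgoing edges must end in $\cl_f(a)$.
\end{itemize}
We write $g\le f$ if $g$ is obtained from $f$ by finitely many steps, possibly none. Then $\cl_g(\cl_f(X))=\cl_g(X)$. For any two frames we put $f\cup g=(U_f+U_g,R_f\cup R_g)$.

\begin{lemma}\label{lem:frame}
Let $C$ and $D$ be closed in a frame $f$.
\begin{enumerate}
\item\label{f1} If $g\le f$, then $\cl_g(C)\cap U_f=C$ and $\cl_g(C\cap D)=\cl_g(C)\cap\cl_g(D)$.
\item\label{f2} $f\le f\res C$.
\item\label{f3} Let $g\le f\res C$ and $U_g\cap U_f=C$. Then the frame $f'=f\cup g$ satisfies: $f'\le f$, $U_g$ is closed in $f'$, and $f'\res U_g=g$.
\item\label{f4} Suppose moreover that $C\subseteq\cl_f(a)$ for a node $a\in U_f$ whose rank exceeds all ranks in $U_g$. Then there is a frame $f'$ with the same three properties and with $U_g\subseteq\cl_{f'}(a)$.
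\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{f1} By induction, we may consider one step, adding $u$. The new closure of $C$ is $C+u$ if there is an incoming edge starting in $C$, and it is $C$ otherwise. The same holds for $D$ and $C\cap D$. Both formulas follow, since $u\notin U_f$.

\eqref{f2} Add the missing vectors one dimension at a time, without edges. Then add the missing nodes in order of rank, each with its outgoing edges.

\eqref{f3} Let $f\res C=g_0,\dots,g_n=g$ be successive steps, with $g_{i+1}$ adding $u_i$. By (L1), $(U_{g_i}+U_f)\cap U_g=U_{g_i}$, so $u_i\notin U_{g_i}+U_f$. Hence $f\cup g_{i+1}$ is obtained from $f\cup g_i$ by a step, and $f'\le f$. An edge of $f$ starting in $U_g$ starts in $C$, so it is an edge of $g$. This gives the other two properties.

\eqref{f4} Perform the same steps, but add the edge $(a,u_i)$ whenever the step has no incoming edge. By induction, $U_{g_i}$ is included in the current closure of $a$, so the modified steps are allowed. The extra edges start outside $U_g$.
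\end{proof}

\subsection{Conditions}
A \emph{condition} $p$ consists of:
\begin{itemize}
\item a frame $f_p$, whose flat and closure we denote by $U_p$ and $\cl_p$;
\item a \emph{height} $h_p<\omega$, a finite set $X_p\subseteq U_p$, and for each $u\in X_p$ a \emph{string} $x_p(u)$ of length $h_p$, with entries in $k$ if $u\in W_k$ and in $\IQ$ if $u$ is a node;
\item for each closed flat $C$, a finite \emph{list} $e_p(C)$ of elements of $C$, all but finitely many of these lists being empty.
\end{itemize}
The \emph{$n$-th column} of $p$ is the mapping $u\mapsto x_p(u)(n)$ on $X_p$. We put $q\le p$ when:
\begin{enumerate}[(i)]
\item $f_q\le f_p$, $h_q\ge h_p$, $X_q\supseteq X_p$, and $x_q(u)$ prolongs $x_p(u)$ for $u\in X_p$;
\item for $h_p\le n<h_q$, the $n$-th column of $q$ agrees with a state on $X_p$;
\item $e_q(\cl_q(C))$ prolongs $e_p(C)$ for every $C$ closed in $p$.
\end{enumerate}
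This is a partial order, on which $\G$ acts by automorphisms. If $C$ is closed in $p$, let $p\res C$ be the condition with frame $f_p\res C$ and height $h_p$ which keeps the strings and lists inside $C$. Then $p\le p\res C$, and $\fix(C)$ fixes $p\res C$.

\begin{lemma}\label{lem:amalg}
Let $C$ be closed in $p$, let $q\le p\res C$, and assume $U_q\cap U_p=C$. Let $g\le f_p$ be a frame in which $U_q$ is closed and $g\res U_q=f_q$, for instance $g=f_p\cup f_q$. Then $p$ and $q$ have a common extension with frame $g$.
\end{lemma}
\begin{proof}
We have $g\le f_q$ by Lemma~\ref{lem:frame}\eqref{f2}. Keep the height, strings and lists of $q$. For $h_p\le n<h_q$, choose a state $\varphi_n$ which agrees with the $n$-th column of $q$ on $X_p\cap C$. For $u\in X_p\setminus C$, prolong $x_p(u)$ by the values $\varphi_n(u)$.

For each $D$ closed in $p$ and not included in $C$, give $\cl_g(D)$ the list $e_p(D)$. These flats are not included in $U_q$, and they are pairwise distinct by Lemma~\ref{lem:frame}\eqref{f1}. Leave the remaining lists empty.
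\end{proof}

\begin{corollary}\label{cor:res}
If $p\Vdash\varphi$, and $C$ is closed in $p$ and supports the names in $\varphi$, then $p\res C\Vdash\varphi$.
\end{corollary}
\begin{proof}
Otherwise some $q\le p\res C$ forces $\neg\varphi$. Moving $q$ by an element of $\fix(C)$, we may assume $U_q\cap U_p=C$. Then $q$ is compatible with $p$, a contradiction.
\end{proof}

\subsection{Amalgamating overlapping copies}
The next lemma is the main point of the construction. The flats $\pi_jT$ in its statement may overlap, and may satisfy linear relations.

\begin{lemma}\label{lem:copies}
Let $S$ and $T$ be closed in $p$, with $U_p=S+T$, and put $E=S\cap T$. There is a condition $t\le p\res T$, with frame $f_p\res T$, which has the following property. If $\pi_1,\dots,\pi_m\in\fix(S)$, if $q$ extends every $\pi_jt$, and if $U_q\cap S=E$, then $q,\pi_1p,\dots,\pi_mp$ have a common extension.
\end{lemma}
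\begin{proof}
Call a closed flat of $p$ \emph{marked} if it is $E$, or has a nonempty list, or is $\cl_p(u)$ for some $u\in X_p$. There are finitely many marked flats. For each marked $D$, put $D^*=(D+S)\cap T$. This is a closed flat between $E$ and $T$, and $S+D=S+D^*$ by (L1). Notice that $E^*=E$.

We obtain $t$ from $p\res T$ in three stages. First, prolong the list of each $D^*$ so that its entries span $D^*$. Next, give an arbitrary string of length $h_p$ to each of these entries which has none; this determines $X_t$. Finally, append finitely many columns, each the restriction of a state to $X_t$, so that the strings of $t$ become pairwise distinct.

Let $q$ and the $\pi_j$ be as in the statement, and put $g=(f_p\res S)\cup f_q$. By (L1),
\begin{equation}\label{eq:trace}
U_q\cap\pi_jU_p=U_q\cap(S+\pi_jT)=\pi_jT .
\end{equation}
Every edge of $f_p$ lies in $S$ or in $T$, so $g=\pi_jf_p\cup f_q$ for each $j$. By Lemma~\ref{lem:frame}, $g$ extends $f_q$ and every $\pi_jf_p$, the flat $U_q$ is closed in $g$, and $g\res U_q=f_q$.

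\smallskip
\emph{Claim. If $D$ and $D'$ are marked and $\cl_g(\pi_iD)=\cl_g(\pi_jD')$, then $D=D'$, and $\pi_i$ and $\pi_j$ agree on $S+D^*$.}

Put $Z=\cl_q(\pi_iD^*)$. Since $S\cap U_q=E\subseteq Z$, the flat $S+Z$ is closed in $g$. It therefore equals $\cl_g(S+\pi_iD)$. By (L1), its intersection with $U_q$ is $Z$. Thus $Z$ is determined by $\cl_g(\pi_iD)$, and so $Z=\cl_q(\pi_jD'^*)$ as well.

It follows that $\pi_ie_t(D^*)$ and $\pi_je_t(D'^*)$ are both initial segments of $e_q(Z)$. By symmetry, assume that the first is not the longer. Let $w$ be an entry of $e_t(D^*)$, and let $w'$ be the entry of $e_t(D'^*)$ at the same place. Then $\pi_iw=\pi_jw'$, and the string of this element in $q$ prolongs both $x_t(w)$ and $x_t(w')$. Hence $w=w'$, and $\pi_iw=\pi_jw$.

These entries span $D^*$, so $\pi_i$ and $\pi_j$ agree on $S+D^*$, which includes $D$. Now $\cl_g(\pi_jD)=\cl_g(\pi_jD')$, and Lemma~\ref{lem:frame}\eqref{f1} gives $D=D'$. The Claim is proved.

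\smallskip
The common extension will have frame $g$ and height $h_q$, and will keep the strings and lists of $q$.

\emph{Lists.} Let $D$ be marked. If $D\subseteq T$, the list of $\cl_g(\pi_jD)$ in $q$ already prolongs $\pi_je_p(D)$. Otherwise $\cl_g(\pi_jD)\not\subseteq U_q$ by \eqref{eq:trace}, and we give this flat the list $\pi_je_p(D)$. By the Claim, these assignments are consistent. The remaining lists are empty.

\emph{Strings.} For $u\in X_p$, we must give $\pi_ju$ a string. Its first $h_p$ entries are those of $x_p(u)$. Let $h_p\le n<h_q$. For each $j$, the $n$-th column of $q$ agrees on $\pi_jX_t$ with some state $\varphi_j$. This holds by the construction of $t$ if $n<h_t$, and by (ii) otherwise. As $X_t$ includes a spanning set of $E$, the $\varphi_j$ all agree on $E=S\cap\pi_jT$. By (L4), choose a state $\psi_j$ which agrees with $\varphi_1$ on $S$ and with $\varphi_j$ on $\pi_jT$. Let the $n$-th entry of the string of $\pi_ju$ be $\psi_j(\pi_ju)$.

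There are two possible conflicts. Suppose first that $\pi_ju\in X_q$. Then $u\in X_p\cap T\subseteq X_t$ by \eqref{eq:trace}, and the string just defined is $x_q(\pi_ju)$. Suppose next that $\pi_iu=\pi_jv$ with $u,v\in X_p$. Apply the Claim to $D=\cl_p(u)$ and $D'=\cl_p(v)$. It shows that $\pi_i$ and $\pi_j$ agree on $S+D^*$, so $u=v$. Since $X_t$ includes a spanning set of $D^*$, the states $\psi_i$ and $\psi_j$ agree on $S+\pi_iD^*$, which contains $\pi_iu$. So the two strings coincide.

The resulting condition extends $q$. It also extends $\pi_jp$, the states $\psi_j$ witnessing (ii).
\end{proof}

\subsection{The generic objects}\label{sub:generic}
Let $G$ be generic and let $\N$ be the associated symmetric model. For $u\in\Omega$, and for $E$ a flat, a finite set or a tuple, put
\[x_u=\bigcup_p x_p(u),\qquad \overline E=\bigcup_p\cl_p(E),\qquad e_E=\bigcup_p e_p(\cl_p(E)),\]
where $p$ ranges over the conditions of $G$ for which the term is defined. Any element can be added to $U_p$ and to $X_p$, any state can be appended as a column, and any element of a closed flat can be appended to its list. With (ii) and Lemma~\ref{lem:frame}\eqref{f1}, this gives the following facts.
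\begin{enumerate}[(G1)]
\item The $x_u$ are pairwise distinct infinite sequences. If $\sum_jc_ju_j=c1_k$ in $W_k$, then $\sum_jc_jx_{u_j}(n)=c$ for all large $n$.
\item $e_E$ maps $\omega$ onto $\overline E$. It depends only on $\overline E$, since $\overline D=\overline E$ implies $\cl_p(D)=\cl_p(E)$ for some $p\in G$.
\item If $C$ and $D$ are closed in some $p\in G$, then $\overline C\cap U_p=C$ and $\overline{C\cap D}=\overline C\cap\overline D$.
\item If $u$ is a vector, then $\overline{E+u}=\overline E+u$. Each $W_k$ has infinite dimension modulo $\overline E\cap W_k$, since new vectors can be added without edges.
\end{enumerate}
We are in the setting of Section~\ref{sub:sym}. The definition of $e_v$ commutes with $\G$, so the mapping
\[\varepsilon:A^{<\omega}\to A^\omega,\qquad \varepsilon(x_v)=(x_{e_v(n)})_{n<\omega},\]
belongs to $\N_\varnothing$.

\begin{lemma}\label{lem:closure}
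\begin{enumerate}
\item\label{c1} If $D,E$ are flats and $D\subseteq\overline E$, then $\N_D\subseteq\N_E$.
\item\label{c2} The sets $\overline E$ are well-founded under inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{c1} Let $v$ and $w$ be tuples spanning $E$ and $D$. The entries of $x_w$ are terms of $\varepsilon(x_v)$, so $x_w\in\N_E$. Now use Lemma~\ref{lem:code}.

\eqref{c2} Say that a node $b$ is \emph{below} a node $a$ if a nonempty path leads from $a$ to $b$ in some condition of $G$. This relation is transitive and lowers ranks. The nodes of $\overline E$ are those of $E$ and those below them. Let $I(E)$ be the finite set of maximal nodes of $\overline E$.

Suppose $\overline D\subsetneq\overline E$. Each node of $I(D)\setminus I(E)$ is below a node of $I(E)\setminus I(D)$. So if $I(D)\ne I(E)$, the natural sum of the ordinals $\omega^{\rk(a)}$ is smaller over $I(D)$ than over $I(E)$. If $I(D)=I(E)=I$, then $\overline D$ and $\overline E$ have the same nodes. By (G4), both have finite total dimension over $\overline I$, and this dimension is smaller for $\overline D$. Thus the pair (natural sum, dimension) decreases lexicographically.
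\end{proof}

\section{The model $\N$ satisfies $\KW$, $\FC$ and $\DC$}\label{sec:pos}

\subsection{A finite intersection property}
\begin{proposition}\label{prop:key}
Let $S$ and $T$ be flats, $y\in\N_S$ and $z\in\N_T$. Let $\rho\in\N_{S\cap T}$ be a binary relation with $(y,z)\in\rho$. There are a flat $E\subseteq\overline S\cap\overline T$ and a set $Z\in\N_E$ such that $z\in Z$ and
\begin{equation}\label{eq:fip}
\text{for all }z_1,\dots,z_m\in Z\text{, some }y'\text{ satisfies }(y',z_j)\in\rho\text{ for every }j.
\end{equation}
\end{proposition}
\begin{proof}
Choose names $\dot y,\dot z,\dot\rho$ supported by $S$, $T$ and $S\cap T$. Let $p_0\in G$ force $(\dot y,\dot z)\in\dot\rho$, with $S+T\subseteq U_{p_0}$. We show that every $p_1\le p_0$ has an extension which guarantees the conclusion.

Put $S'=\cl_{p_1}(S)$, $T'=\cl_{p_1}(T)$, $E=S'\cap T'$ and $p=p_1\res(S'+T')$. By Corollary~\ref{cor:res}, $p\Vdash(\dot y,\dot z)\in\dot\rho$. Let $t\le p\res T'$ be given by Lemma~\ref{lem:copies}. It is compatible with $p_1$ by Lemma~\ref{lem:amalg}. The name
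\[\dot Z=\{(\pi\dot z,\pi t):\pi\in\fix(E)\}\]
is supported by $E$, and $t\Vdash\dot z\in\dot Z$. It remains to see that every condition forces \eqref{eq:fip}.

If not, there are $\pi_1,\dots,\pi_m\in\fix(E)$ and a condition $q$, extending every $\pi_jt$, which forces that nothing is $\dot\rho$-related to all the $\pi_j\dot z$. Applying one element of $\fix(E)$ to $q$ and to all the $\pi_j$, we may assume $U_q\cap S'=E$. Then $\pi_jT'\cap S'=E$. By (L3), we may take $\pi_j\in\fix(S')$ without changing $\pi_jt$ or $\pi_j\dot z$. Now $\pi_jp\Vdash(\dot y,\pi_j\dot z)\in\dot\rho$. Lemma~\ref{lem:copies} gives a common extension of $q$ and all the $\pi_jp$, a contradiction.
\end{proof}

\subsection{Canonical supports}
\begin{corollary}\label{cor:supp}
Let $Y$, $\kappa$ and $\Phi$ be as in Lemma~\ref{lem:code}. There is in $\N$ a mapping $s:Y\to A^{<\omega}$ such that each $y\in Y$ is a value of $\Phi(\cdot,s(y))$. Consequently, $\N$ satisfies $\KW$.
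\end{corollary}
\begin{proof}
Suppose that two flats $S$ and $T$ support $y$. Apply Proposition~\ref{prop:key} with $z=y$, taking for $\rho$ the equality on a level of the cumulative hierarchy of $\N$ which contains $y$. By \eqref{eq:fip}, $Z=\{y\}$. So $y$ is supported by a flat included in $\overline S\cap\overline T$. By Lemma~\ref{lem:closure}\eqref{c2}, there is therefore a least set of the form $\overline E$ with $E$ supporting $y$.

Now work in $\N$, and consider the tuples $a\in A^{<\omega}$ such that $y$ is a value of $\Phi(\cdot,a)$. Among the ranges of the sequences $\varepsilon(a)$ there is a least one. By (G2), all tuples which give this range give the same sequence. Some initial segment $b$ of this sequence is such that $y$ is a value of $\Phi(\cdot,b)$. Let $s(y)$ be the shortest one.

Pairing $s(y)$ with the least $\xi$ such that $\Phi(\xi,s(y))=y$ injects $Y$ into $A^{<\omega}\times\kappa$. This gives $\KW$, since the elements of $A$ are sequences from a fixed countable set.
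\end{proof}

\subsection{Filter Choice}
\begin{lemma}\label{lem:move}
Let $E\subseteq T$ be flats, and let $X\in\N_E$ be nonempty. Some element of $X$ is supported by a flat $S\supseteq E$ with $\overline S\cap\overline T=\overline E$.
\end{lemma}
\begin{proof}
Let $\dot X$ be a name for $X$ supported by $E$. Below a condition forcing $\dot X\ne\varnothing$, densely many $p$ force $\dot y\in\dot X$ for some $\dot y$ supported by $U_p$, and satisfy $T\subseteq U_p$. For such a $p$, put $C=\cl_p(E)$ and choose $\pi\in\fix(C)$ with $\pi U_p\cap U_p=C$.

Since $\pi p\le p\res C$, the conditions $p$ and $\pi p$ have a common extension $r$ with frame $f_p\cup\pi f_p$. Both $U_p$ and $S=\pi U_p$ are closed in $r$, and $r\Vdash\pi\dot y\in\dot X$. Some such $r$ belongs to $G$. Then $\overline S\cap\overline{U_p}=\overline C=\overline E$ by (G3).
\end{proof}

\begin{proposition}
$\N$ satisfies $\FC$.
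\end{proposition}
\begin{proof}
Let $X\in\N_E$ be nonempty, and let $B\in\N$ be a subset of $X$. We first show that $B$ or $X\setminus B$ belongs to a filter on $X$ which lies in $\N_E$.

Let $T\supseteq E$ support $B$, and take $y\in X$ and $S$ from Lemma~\ref{lem:move}. Replacing $B$ by its complement if necessary, assume $y\in B$. Apply Proposition~\ref{prop:key} to $(y,B)$ and the membership relation between $X$ and its power set in $\N$. We obtain a family $Z$ of subsets of $X$ which contains $B$ and has the finite intersection property. By Lemma~\ref{lem:closure}\eqref{c1}, $Z\in\N_E$. The filter generated by $Z$ is as required.

Now let $(X_i)_{i\in I}\in\N$ be a family of nonempty sets. Take $Y\in\N$ containing every $X_i$ and every filter of $\N$ on every $X_i$. Let $\kappa$, $\Phi$ and $s$ be as in Corollary~\ref{cor:supp}. Put $\mathcal F_{i,\xi}=\Phi(\xi,s(X_i))$ if this is a filter on $X_i$, and $\mathcal F_{i,\xi}=\{X_i\}$ otherwise. This family belongs to $\N$. If $s(X_i)=x_v$, then $v$ supports $X_i$, and every filter on $X_i$ supported by $v$ is one of the $\mathcal F_{i,\xi}$. The first part of the proof, with $E=\langle v\rangle$, concludes.
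\end{proof}

\subsection{Dependent Choice}
\begin{proposition}
$\N$ satisfies $\DC$.
\end{proposition}
\begin{proof}
Let $p$ force that $\dot\rho$ is a binary relation whose domain contains $\dot y_0$ and includes its range. We may assume that $U_p$ supports both names. It is enough to find an extension of $p$ forcing that there is a well-orderable set $Y$, containing $\dot y_0$, each element of which has a $\dot\rho$-successor in $Y$.

For $\delta<\omega_1$, let $\Omega_\delta$ be the set of elements of rank less than $\delta$. In $V$, we choose $\delta$ and a countable set $\Sigma$ of pairs $(\dot y,D)$, where $D\subseteq\Omega_\delta$ is a flat supporting $\dot y$, such that:
\begin{enumerate}[(a)]
\item $(\dot y_0,U_p)\in\Sigma$, and $\Sigma$ is invariant under $\fix(U_p)$;
\item if $(\dot y,D)\in\Sigma$, $U_r\subseteq\Omega_\delta$ and $r\Vdash\dot y\in\dom\dot\rho$, then there are $r'\le r$ and $\dot z$ with $(\dot z,U_{r'})\in\Sigma$ and $r'\Vdash(\dot y,\dot z)\in\dot\rho$.
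\end{enumerate}
They are obtained by closing off in $\omega$ stages. Indeed, each $\Omega_\delta$ is countable and invariant under $\G$. So it carries only countably many conditions, and each pair $(\dot y,D)$ has a countable orbit.

Extend $p$ to $p^+$ by adding a node $a$ of rank $\delta$, with edges to a finite spanning set of $U_p$. Let $\dot Y$ be the set of pairs $(\dot y,q)$ such that $a\in U_q$, $q\Vdash\dot y\in\dom\dot\rho$, and $(\dot y,D)\in\Sigma$ for some $D\subseteq\cl_q(a)$. This name is supported by $U_p+a$, and $p^+\Vdash\dot y_0\in\dot Y$. By Lemma~\ref{lem:closure}\eqref{c1}, every element of its value is supported by $a$. So $\dot Y$ is forced to be well-orderable, by Lemma~\ref{lem:code}.

Let $q\le p^+$ and $(\dot y,q)\in\dot Y$. The flat $C=\cl_q(a)\setminus\{a\}$ is closed in $q$, lies in $\Omega_\delta$, includes $U_p$, and supports $\dot y$. By Corollary~\ref{cor:res}, we can apply (b) to $r=q\res C$, obtaining $r'$ and $\dot z$. Moving them by an element of $\fix(C)$, as (a) allows, we may assume $U_{r'}\cap U_q=C$.

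By Lemmas~\ref{lem:frame}\eqref{f4} and~\ref{lem:amalg}, $q$ and $r'$ have a common extension $q'$ with $U_{r'}\subseteq\cl_{q'}(a)$. Then $(\dot z,q')\in\dot Y$ and $q'\Vdash(\dot y,\dot z)\in\dot\rho$. By density, $p^+$ forces that every element of $\dot Y$ has a successor in $\dot Y$.
\end{proof}

\section{In $\N$, the Hahn-Banach and Ingleton axioms fail}\label{sec:neg}

\subsection{Linear relations among copies of a vector}
\begin{lemma}\label{lem:rel}
Let $E$ be a flat, $B\in\N_E$, and $u\in W_k\setminus\overline E$ with $x_u\in B$. Let $m\ge3$, let $c_1,\dots,c_m\in k$ be nonzero, and let $c\in k$. There are $u_1,\dots,u_m\in W_k$ such that $\sum_jc_ju_j=c1_k$ and $x_{u_j}\in B$ for every $j$.
\end{lemma}
\begin{proof}
Let $\dot B$ be a name for $B$ supported by $E$. Let $p_0\in G$ force $\dot x_u\in\dot B$, with $E+u\subseteq U_{p_0}$. Given $p\le p_0$, put $C=\cl_p(E)$. Then $u\notin C$ by Lemma~\ref{lem:frame}\eqref{f1}. The flat $C+u$ is closed, and $r=p\res(C+u)$ forces $\dot x_u\in\dot B$. All edges of $r$ lie in $C$.

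Choose $u_1,\dots,u_{m-1}\in W_k$ independent modulo $U_p$, and define $u_m$ by the required relation. As $m\ge3$, any two of the $u_j$ are independent modulo $U_p$. Choose $\pi_j\in\fix(C)$ with $\pi_ju=u_j$.

The conditions $p,\pi_1r,\dots,\pi_mr$ have the same height and the same restriction to $C$. Their flats pairwise intersect in $C$. Their frames are restrictions, to closed flats, of the frame obtained from $f_p$ by adding $u_1,\dots,u_{m-1}$ without edges. So the union of their strings and lists defines a common extension. It forces $\dot x_{u_j}\in\dot B$ for every $j$, and we conclude by density.
\end{proof}

\subsection{Ingleton's axiom}
With Lemma~\ref{lem:ing}, the next result gives Theorem~\ref{th:main}(3).

\begin{proposition}
In $\N$, let $k$ be a prime field and $\Gamma$ a well-orderable abelian group. If an additive mapping $\lambda:k^\omega\to\Gamma$ vanishes on eventually null sequences, then $\lambda(\mathbf 1)=0$.
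\end{proposition}
\begin{proof}
Let $E$ support $\lambda$ and a well-ordering of $\Gamma$, so that $\Gamma\subseteq\N_E$. By (G4), pick $u\in W_k\setminus\overline E$, and put $\gamma=\lambda(x_u)$. Apply Lemma~\ref{lem:rel} to $B=\lambda^{-1}(\gamma)$ and the relation $u_1+u_2-u_3-u_4=1_k$. By (G1), $\lambda(\mathbf 1)=\gamma+\gamma-\gamma-\gamma=0$.
\end{proof}

\subsection{The Hahn-Banach axiom}
\begin{proposition}\label{prop:nomeasure}
In $\N$, no finitely additive probability on $\mathcal P(\omega)$ vanishes on all finite sets.
\end{proposition}
\begin{proof}
Suppose that $\mu\in\N_E$ is such a probability. Choose $a,b\in W_{\IQ}$ independent modulo $\overline E$. The sets $\{n:x_a(n)=j\}$, for $j<\omega$, are pairwise disjoint, so one of them has measure less than $1/6$. Replacing $a$ by $a-j1_{\IQ}$, we may assume that $\mu\{n:x_a(n)=0\}<1/6$. In the same way, there is $l<\omega$ such that
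\[\mu\{n:x_a(n)\ne0\text{ and }2l\le -x_b(n)/x_a(n)\le 2l+1\}<1/6 .\]
Put $v=b+2la$ and $u=b+(2l+1)a$. By (G1), $x_u(n)x_v(n)>0$ for all large $n$ outside these two sets. Hence $x_u$ belongs to
\[B=\bigl\{z\in\IQ^\omega:\mu\{n:z(n)x_v(n)>0\}>2/3\bigr\}\in\N_{E+v}.\]

By (G4), $u\notin\overline{E+v}$. Lemma~\ref{lem:rel} gives $u_1,u_2,u_3$ with sum $0$ and with every $x_{u_j}$ in $B$. Three sets of measure greater than $2/3$ have an intersection of positive measure, which is therefore infinite. So $(x_{u_1}+x_{u_2}+x_{u_3})(n)\,x_v(n)>0$ for infinitely many $n$. This contradicts (G1).
\end{proof}

\subsection{Ultrafilters}
The following argument is standard; compare \cite{Bl}.

\begin{proposition}
In $\N$, every ultrafilter is principal.
\end{proposition}
\begin{proof}
Suppose that some ordinal carries a nonprincipal ultrafilter $\mathcal U$, and let $\kappa$ be the least such ordinal. It is uncountable by Proposition~\ref{prop:nomeasure}. By minimality, the image of $\mathcal U$ under any mapping into a smaller ordinal is principal, so $\mathcal U$ is $\kappa$-complete. Then $\kappa$ is measurable in $L[\mathcal U]$, so $0^\sharp$ exists. This is impossible in a set-generic extension of $L$ (see \cite[Chapters~18 and~19]{Je03}).

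By $\KW$, it remains to consider an ultrafilter $\mathcal U$ on $\mathcal P(\alpha)$, where $\alpha$ is an ordinal. Put $z=\{\xi<\alpha:\{y:\xi\in y\}\in\mathcal U\}$. If $\{z\}\notin\mathcal U$, the image of $\mathcal U$ under $y\mapsto\min(y\mathbin\triangle z)$ is a nonprincipal ultrafilter on $\alpha$. Hence $\{z\}\in\mathcal U$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{In $\ZF$, $\UC$ implies neither $\HB$ nor $\OP$}\label{sec:UC}

\subsection{A second model}
Now let $\Omega$ consist of \emph{blocks} $i\in\omega$ and \emph{points} $(i,n)\in\omega\times\omega$, where $(i,n)$ is a point of the block $i$. Let $\G$ be the group of permutations which preserve this incidence relation. A finite subset of $\Omega$ is \emph{full} if it contains the block of each of its points.

A condition consists of a full set (its domain), a partial order on its blocks, a choice function $c$ on the nonempty sets of its blocks, and a finite binary string for each of its points. An extension must induce the given order and choice function, and prolong the given strings.

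If two partial orders agree on their common elements, the transitive closure of their union is a partial order which induces both. Hence, if $E\subseteq\dom p$ is full, $q\le p\res E$ and $\dom q\cap\dom p=E$, then $p$ and $q$ are compatible. So Corollary~\ref{cor:res} holds with full sets in place of closed flats.

Let $G$ be generic and let $\M$ be the symmetric model. For a point $u$, let $x_u$ be the Cohen real formed by its strings. For a block $i$, let $x_i=\{x_{(i,n)}:n<\omega\}$. We identify each $u\in\Omega$ with $x_u$. The set $P$ of points, the set of blocks, the order $<$ and the function $c$ belong to $\M_\varnothing$.

By genericity, each block contains points beginning with any given string. Likewise, every finite extension of a finite structure of blocks, with its order and choice function, is realized over that structure. From the analogue of Corollary~\ref{cor:res} we get:

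\smallskip
$(*)$ \emph{Let $E\subseteq F$ be full, and consider a true statement of $\M$ about elements of $\M_E$ and of $F$. There are initial segments of the points of $F\setminus E$ such that the statement remains true when the elements of $F$ are replaced by those of any isomorphic copy of $F$ over $E$ with the same initial segments.}

\begin{lemma}\label{lem:least}
Every $y\in\M$ has a least full support.
\end{lemma}
\begin{proof}
First let $F$ be full, and let $s\ne t$ be elements of $F$ such that $F\setminus\{s\}$ and $F\setminus\{t\}$ are full supports of $y$. We show that the full set $E=F\setminus\{s,t\}$ supports $y$.

Let $\dot y$ and $\dot z$ be names for $y$ supported by $E\cup\{s\}$ and $E\cup\{t\}$. Some $p\in G$ with domain $F$ forces $\dot y=\dot z$. Put $r=p\res(E\cup\{t\})$. It is enough to show that the name $\{(\pi\dot z,\pi r):\pi\in\fix(E)\}$ has value $\{y\}$. So let $q$ extend $\pi_1r$ and $\pi_2r$; we find an extension of $q$ forcing $\pi_1\dot z=\pi_2\dot z$. We may assume $\pi_1t\ne\pi_2t$.

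Changing the $\pi_j$ outside $E\cup\{t\}$, we arrange that $\pi_1s=\pi_2s\notin\dom q$. The orders of $q$, $\pi_1p$ and $\pi_2p$ then have a common extension. Indeed, if $s$ or $t$ is a point, there are at most two orders to amalgamate. If both are blocks, substitute for $\pi_1t$, in the order of $\pi_1p$, the pair $\{\pi_1t,\pi_2t\}$ ordered as in $q$. The result is a partial order which induces those of $\pi_1p$ and $\pi_2p$, and we amalgamate it with that of $q$. The three choice functions agree wherever two of them are defined, and the strings are compatible. So the three conditions have a common extension, which forces $\pi_1\dot z=\pi_1\dot y=\pi_2\dot y=\pi_2\dot z$.

Now let $S$ be a full support of $y$ of least size. Suppose that some full support $T$ does not include $S$, and choose one with $F=S\cup T$ of least size. Then $T\not\subseteq S$. Pick $s\in S\setminus T$ and $t\in T\setminus S$, taking points whenever possible. The sets $F\setminus\{s\}$ and $F\setminus\{t\}$ are then full supports of $y$. Hence so is $F\setminus\{s,t\}$, which contradicts the choice of $T$.
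\end{proof}

\subsection{The model $\M$ satisfies $\UC$}
Let $\mathcal R$ be the regular open algebra of the poset $2^{<\omega}$. The points are mutually generic Cohen reals, and the basic Cohen model $\M_0$ built from them is included in $\M$. By the analogue of Corollary~\ref{cor:res}, each subset of $2^{<\omega}$ in $\M$ belongs to the extension of $V$ by finitely many points, hence to $\M_0$. So $\mathcal R$ is the same in both models. Halpern and L\'evy \cite{HL} proved that $\M_0$ satisfies $\BPI$. We may thus fix in $\M$ a family $(\mathcal V_\sigma)_{\sigma\in2^{<\omega}}$ of ultrafilters of $\mathcal R$, where $\mathcal V_\sigma$ contains the set of prolongations of $\sigma$.

\begin{lemma}\label{lem:UCP}
In $\M$, there is a mapping which associates to each nonempty $Y\subseteq P$ an ultrafilter on $Y$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:code} and~\ref{lem:least}, the least full support $E$ of $Y$ is a function of $Y$ in $\M$. It has a canonical enumeration: use $c$ repeatedly for the blocks, and the lexicographic order for the points. If $Y$ meets $E$, take the principal ultrafilter at the first common point. Assume now that $Y\cap E=\varnothing$.

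Define the \emph{type over $E$} of a point outside $E$ to be its block, if that block is in $E$, and otherwise the isomorphism type of its block over the blocks of $E$. There are finitely many types, canonically ordered. By $(*)$, there are a type $\tau$ and a string $\sigma$ such that $Y$ contains every point of type $\tau$ beginning with $\sigma$. Take the first such pair.

For each full $T\supseteq E$, we define a set $P_T$ of points of type $\tau$. If $\tau$ is a block, $P_T$ is the set of its points outside $T$. Otherwise, $P_T$ is the set of points of type $\tau$ whose block $i$ is outside $T$ and satisfies:
\begin{itemize}
\item every inequality between $i$ and a block of $T\setminus E$ passes through a block of $E$;
\item $c(J\cup\{i\})=i$ for every set $J$ of blocks of $T$ with $J\not\subseteq E$.
\end{itemize}
The sets $P_T$ decrease as $T$ grows, and all elements of $P_T$ have the same type over $T$. By amalgamation and genericity, every string begins some element of $P_T$.

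For $Z\subseteq P$, let $o(Z)$ be the set of strings $\sigma'$ such that, for some $T$, every element of $P_T$ beginning with $\sigma'$ lies in $Z$. This set is open in the poset $2^{<\omega}$. We have $o(\varnothing)=\varnothing$ and $o(Z\cap Z')=o(Z)\cap o(Z')$. Applying $(*)$ over a full set $T\supseteq E$ which supports $Z$, we see that $o(Z)\cup o(P\setminus Z)$ is dense.

Hence the mapping which sends $Z$ to the regularization of $o(Z)$ is a Boolean homomorphism $\mathcal P(P)\to\mathcal R$. The preimage of $\mathcal V_\sigma$ is an ultrafilter on $P$. It contains $Y$, since $\sigma\in o(Y)$, and we restrict it to $Y$.
\end{proof}

\begin{proposition}
$\M$ satisfies $\UC$.
\end{proposition}
\begin{proof}
By recursion on $n$, we extend the mapping $Y\mapsto\mathcal U_Y$ of Lemma~\ref{lem:UCP} to the nonempty subsets of $P^n$. Let $Y\subseteq P^n\times P$ have projection $Y'\subseteq P^n$ and fibres $Y_a$. Put $Z\in\mathcal U_Y$ if $\{a\in Y':Z_a\in\mathcal U_{Y_a}\}\in\mathcal U_{Y'}$.

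Let $(X_i)_{i\in I}$ be a family of nonempty sets. Since a point determines its block, Lemma~\ref{lem:code} gives an ordinal $\kappa$ and a partial function $\Psi\in\M$ from $\kappa\times P^{<\omega}$ onto $\bigcup_iX_i$. For each $i$, take the first pair $(\xi,n)$ for which $Y=\{a\in P^n:\Psi(\xi,a)\in X_i\}$ is nonempty. The image of $\mathcal U_Y$ under $\Psi(\xi,\cdot)$ is an ultrafilter on $X_i$.
\end{proof}

\subsection{In $\M$, $\HB$ and $\OP$ fail}
Given a full set $E$, call a block \emph{isolated} if it is outside $E$ and incomparable with all blocks of $E$. The first argument below reflects the non-amenability of the automorphism group of the random poset (Kechris and Soki\'c \cite{KS}).

\begin{proof}[End of the proof of Theorem~\ref{th:UC}]
Suppose that $\HB$ holds in $\M$. Consider the propositional theory of a strict linear order $\prec$ on the blocks which extends $<$. It is finitely satisfiable, so its Lindenbaum algebra carries a finitely additive probability $\mu$. Let $E$ be a full support of $\mu$. Choose two incomparable isolated blocks $a,b$, named so that $\mu[b\prec a]\ge1/2$.

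By genericity, there are six distinct isolated blocks $a_j,b_j$ ($j<3$) such that $a_j<b_l$ whenever $j\ne l$, and each pair $(a_j,b_j)$ is isomorphic to $(a,b)$ over $E$. By $(*)$, the three events $[b_j\prec a_j]$ have probability at least $1/2$. But they are pairwise disjoint, since two of them would give the cycle $b_j\prec a_j\prec b_l\prec a_l\prec b_j$. This is a contradiction.

Suppose now that a strict linear order $\prec$ on the blocks has a full support $E$. Choose pairwise incomparable isolated blocks $a_j$, for $j\in\IZ/3\IZ$, such that
\[c(J\cup\{a_j\})=c(J\cup\{a_j,a_{j+1}\})=a_j\]
for every set $J$ of blocks of $E$. The three pairs $(a_j,a_{j+1})$ are isomorphic over $E$. By $(*)$, the relation $a_j\prec a_{j+1}$ holds for all $j$ or for none. In both cases $\prec$ has a cycle.
\end{proof}

\subsection{Some questions}
\begin{enumerate}
\item Is any of the last three implications in \eqref{eq:chain} reversible?
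\item The model $\M$ does not satisfy $\DC$. Does $\UC+\DC$ imply $\HB$? Does $\Comp+\DC$ imply $\OP$?
\item Is $\Comp$ consistent with the failure of $\I_{\IK}$ for every spherically complete $\IK$, with no hypothesis on the residue field?
\end{enumerate}

\end{document}
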